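# A short proof of the Giesselmann–Tzavaras theorem on dynamic cavitation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giesselmann and Tzavaras determined when the mollifications of the cavitating solution of Pericak-Spector and Spector are approximate solutions of elastodynamics. They also showed that the limiting energy exceeds that of the homogeneous state. We give a short proof of these results from a single two-sided estimate. Up to constants, mollifying at scale $1/n$ replaces $R$ by $R+1/n$ in the principal stretches and adds an explicit spike to the radial stretch. The energy statements then follow from conservation of volume, Fatou's lemma and convexity.

## 1. Setting and theorem

Let $d\ge3$ and consider $y_{tt}=\operatorname{div}S(\nabla y)$, where
$$
W(F)=\tfrac12|F|^2+h(\det F),\qquad S(F)=DW(F)=F+h'(\det F)\operatorname{cof}F .
$$
We assume $h\in C^2(0,\infty)$, $h''>0$, and $h(\xi)\to\infty$ as $\xi\to0$ and as $\xi\to\infty$. Then
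$$
L:=\lim_{\xi\to\infty}h(\xi)/\xi=\sup h'\in(0,\infty].
$$

### The cavitating solution

Assuming also $h'''<0$, Pericak-Spector and Spector [PS] constructed, for sufficiently large $\lambda$, solutions of the form
$$
y(x,t)=w(R,t)\frac xR,\qquad R=|x|,\qquad
w(R,t)=\begin{cases}t\,r(R/t),&t>0,\\ \lambda R,&t\le0.\end{cases}
$$
They solve an ordinary differential equation in $s=R/t$, starting from a stress-free cavity, and join its solution to the homogeneous state at some $s=\sigma>0$. See also [MT, §3].

Write $F=\nabla y$, $v=\det F=r'(r/s)^{d-1}$, and $P=r'+(r/s)^{d-1}h'(v)$ for the radial stress. We use only the following defining properties, and call any $y$ that has them a *cavitating solution*.

* **(P1)** The profile $r:[0,\infty)\to(0,\infty)$ is continuous, is $C^2$ on $(0,\sigma)$, and equals $\lambda s$ for $s\ge\sigma$. We put $a=r(0)>0$.
* **(P2)** The Jacobian $v$ extends from $(0,\sigma)$ to a positive continuous function on $[0,\sigma]$. The cavity is stress-free: $h'(v(0))=0$.
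* **(P3)** The motion is a weak solution:
$$
\iint y\cdot\psi_{tt}+S(F):\nabla\psi\ \mathrm dx\,\mathrm dt=0\qquad\text{for all }\psi\in C_c^2(\mathbb R^d\times\mathbb R;\mathbb R^d).
$$

Subscripts $\pm$ denote one-sided limits at $s=\sigma$. Property (P3) includes the Rankine–Hugoniot condition $P_+-P_-=\sigma^2(\lambda-r'_-)$. The shock dissipation term is
$$
J=W_--W_++\tfrac12(P_-+P_+)(\lambda-r'_-).
$$

### Slic-solutions and their energy

The following definitions are from [GT]. A *mollifier* is an even function $\phi\in C_c^\infty(\mathbb R)$, supported in $[-1,1]$, with $\phi\ge0$, $\int\phi=1$ and $\phi(0)>0$. Extend $w$ to an odd function of $R$, and set
$$
\phi_n(R)=n\phi(nR),\quad w^n=\phi_n*_Rw,\quad y^n=w^n\frac xR,\quad F_n=\nabla y^n,\quad v_n=\det F_n .
$$
The cavitating solution is a *slic-solution* (singular limiting induced from continuum solution) if, for every mollifier, each $v_n$ has a positive lower bound and
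$$
\mathcal R_n(\psi):=\iint y^n\cdot\psi_{tt}+S(F_n):\nabla\psi\ \mathrm dx\,\mathrm dt\longrightarrow0
\qquad\text{for all }\psi\in C_c^2. \tag{1}
$$

Let $t>0$, and let $B$ be an open set of finite volume containing $\{|x|\le\sigma t\}$. The slic energy, the classical energy and the energy of the homogeneous state are
$$
E(t)=\lim_{n\to\infty}\int_B\tfrac12|y^n_t|^2+W(F_n),\qquad
E_{\rm cl}(t)=\int_B\tfrac12|y_t|^2+W(F),\qquad
E_0=|B|\,W(\lambda I).
$$
Let $\kappa$ be the volume of the unit ball. The cavity has volume $V(t)=\kappa(at)^d$.

**Theorem.** *Let $y$ be a cavitating solution and $\phi$ any mollifier.*

**(a)** *The Jacobians $v_n$ have a positive lower bound independent of $n,x,t$. The convergence (1) holds if and only if*
$$
\lim_{u\to\infty}\frac{h'(u^d)}{u}=0. \tag{2}
$$
*Thus $y$ is a slic-solution if and only if (2) holds.*

**(b)** *The limit $E(t)$ exists and equals $E_{\rm cl}(t)+L\,V(t)$. In particular, it is infinite if $L=\infty$.*

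**(c)** *If $L<\infty$, then*
$$
E(t)-E_0=\kappa t^d\,(\sigma^dJ+a^dL)\ \ge\ \bigl(L-h'(\lambda^d)\bigr)V(t)\ >\ 0 .
$$
*In particular, $E'(t)>0$.*

## 2. Previous work and what is new

The theorem is due to Giesselmann and Tzavaras [GT]; we use the numbering of their arXiv version. Their Theorem 3.8 proves that (2) is sufficient, and that $y$ is not a slic-solution if $\liminf h'(u^d)/u>0$. Their Propositions 3.9–3.11 give (b) and (c), without the explicit lower bound. The lecture notes [GMT, Theorem 7.3] present these results and state the criterion as an equivalence. I know of no simpler proof than that of [GT]. The one-dimensional fracture and vacuum examples in [GT] are separate results and are not treated here.

The contribution of this note is the proof, which is simpler in three respects.

1. **One estimate replaces the layer analysis.** The main work in [GT] is to bound $v_n$ and the stretches (Lemmas 3.4–3.6). The regions $R>1/n$ and $R<1/n$ are treated by different arguments. The first region is split further at $R=\sigma t+1/n$ and at $t=1/n$, and the second into three space-time regimes. The lemma below gives matching upper and lower bounds for all $R,t,n$ at once.
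2. **No limit profile is computed near the cavity.** In [GT], both the failure of (1) and the term $LV$ come from rescaling the region $R<1/n$ and evaluating limit integrals. Here the first is a count of powers of $n$. The second is Fatou's lemma, for finite and infinite $L$ together.
3. **No qualitative theory of the profile is needed.** The proof in [GT] imports the monotonicity of $r'$ and $v$ from [PS] (Lemma 3.3). It obtains $E>E_0$ by estimating $J$ with the help of a further lemma (Lemma 3.12). We use none of these facts. The sign comes from one tangent-plane inequality.

The argument also covers the case $\liminf h'(u^d)/u=0<\limsup h'(u^d)/u$, which [GT, Theorem 3.8] omits.

From [GT] we keep the formula for $w^n_R$, the splitting of the residual at $R=1/n$, and the test function $\zeta(t)x$. The inequality in (c) uses the classical null-Lagrangian argument for polyconvex energies [B]. An energy term proportional to the cavity volume appears earlier, in statics, in Marcellini's work [M].

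## 3. The estimate

We write $X\lesssim Y$ if $X\le CY$ with $C$ independent of $n,x,t$. We write $X\asymp Y$ if $X\lesssim Y\lesssim X$. For $t\le0$ we have $y^n=y=\lambda x$, since $\phi$ is even. So fix $t>0$ and suppress it from the arguments of $w$ and $w^n$.

By (P1), (P2) and compactness of $[0,\sigma]$, we have $r\asymp1+s$ and $v\asymp1$. Hence
$$
w\asymp R+t,\qquad w_R=v\,(R/w)^{d-1}\asymp g(R):=\Bigl(\frac R{R+t}\Bigr)^{d-1}. \tag{3}
$$
The matrix $F_n$ is symmetric. It has the radial eigenvalue $\alpha_n=w^n_R$ and the tangential eigenvalue $\beta_n=w^n/R$ of multiplicity $d-1$.

**Lemma.** *Put $\rho=R+1/n$. For all $R,t>0$ and $n\ge1$,*
$$
\alpha_n\asymp g(\rho)+t\phi_n(R),\qquad
\beta_n\asymp1+\frac t\rho,\qquad
v_n\asymp1+t\phi_n(R)\Bigl(1+\frac t\rho\Bigr)^{d-1}.
$$

*Proof.* The function $g$ is increasing, and $g(\theta\rho)\ge\theta^{d-1}g(\rho)$ for $0\le\theta\le1$. Therefore
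$$
\theta^{d-1}g(\rho)\le g(b)\le g(\rho)\qquad\text{whenever }0\le\theta\rho\le b\le\rho. \tag{4}
$$
The odd function $w$ is Lipschitz on each half-line and jumps by $2at$ at the origin. So
$$
\alpha_n(R)=2at\,\phi_n(R)+\int_{-1}^1\phi(z)\,w_R\bigl(|R+z/n|\bigr)\,\mathrm dz .
$$
We have $|R+z/n|\le\rho$ for $|z|\le1$, and $R+z/n\ge z\rho$ for $0\le z\le1$. By (3) and (4), the integral is $\lesssim g(\rho)$ and $\gtrsim g(\rho)\int_0^1z^{d-1}\phi(z)\,\mathrm dz$. This proves the first estimate.

Since $w^n(0)=0$, we have $\beta_n(R)=\int_0^1\alpha_n(\theta R)\,\mathrm d\theta$. The first estimate gives
$$
\beta_n\asymp\int_0^1g(\theta R+1/n)\,\mathrm d\theta+\frac tR\int_0^{nR}\phi(z)\,\mathrm dz .
$$
The first term is $\asymp g(\rho)$ by (4), because $\theta\rho\le\theta R+1/n\le\rho$. Since $\phi(0)>0$, we have $\int_0^{nR}\phi\asymp\min(nR,1)\asymp R/\rho$. Thus, with $\tau=t/\rho$,
$$
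\beta_n\asymp(1+\tau)^{1-d}+\tau\asymp1+\tau .
$$
The last step holds because the ratio of its two sides is continuous and positive on $[0,\infty)$ and tends to $1$ at infinity.

The third estimate follows from $v_n=\alpha_n\beta_n^{d-1}$. ∎

Call $\{R<1/n,\ t>0\}$ the *core*. The spike $\phi_n(R)$ vanishes for $R\ge1/n$, and $\phi_n(R)\lesssim1/\rho$. So the lemma gives a constant $c_0>0$ such that
$$
v_n\ge c_0,\qquad v_n\lesssim1\ \text{ outside the core},\qquad |F_n|\lesssim1+t\min(n,1/R). \tag{5}
$$
The lemma also gives $|y^n|\lesssim R+t$. The velocity $w_t=r-sr'$ is bounded by (3), as it vanishes for $s>\sigma$. Hence $|y^n_t|=|\phi_n*w_t|\lesssim1$. Finally, $w$ is $C^1$ where $0<R\ne\sigma t$, so
$$
(y^n,\,y^n_t,\,F_n)\to(y,\,y_t,\,F)\qquad\text{pointwise for }0<R\ne\sigma t. \tag{6}
$$

## 4. Proof of (a)

The lower bound on $v_n$ is in (5). In the rest of this section, constants may depend on $\psi$.

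By (5), on the support of $\psi$ we have $|F_n|\lesssim R^{-1}$, and outside the core $|h'(v_n)\operatorname{cof}F_n|\lesssim R^{1-d}$. Both bounds are locally integrable in $\mathbb R^d$. Dominated convergence, (6) and (P3) therefore give
$$
\mathcal R_n(\psi)=\iint_{\rm core}h'(v_n)\operatorname{cof}F_n:\nabla\psi\ \mathrm dx\,\mathrm dt+o(1). \tag{7}
$$

**Sufficiency.** Assume (2). The part of the core in the support of $\psi$ has measure $O(n^{-d})$. On it, (5) gives $|\operatorname{cof}F_n|\lesssim n^{d-1}$ and $c_0\le v_n\le(Cn)^d$. Since $h'$ is increasing,
$$
|h'(v_n)|\le|h'(c_0)|+\bigl|h'((Cn)^d)\bigr|=o(n).
$$
So the integral in (7) tends to zero.

**Necessity.** Assume (1). Take a test function with $\psi=\zeta(t)x$ for $|x|\le1$, where $\zeta\in C_c^\infty(1,2)$, $\zeta\ge0$ and $\int\zeta=1$. In the core, for $1\le t\le2$, the lemma gives $\beta_n\asymp n$ and $0<\alpha_n\lesssim n$. Hence
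$$
\operatorname{cof}F_n:\nabla\psi=\zeta(t)\bigl(\beta_n^{d-1}+(d-1)\alpha_n\beta_n^{d-2}\bigr)\asymp\zeta(t)\,n^{d-1}.
$$
Choose $\delta\in(0,1)$ with $\phi\ge\phi(0)/2$ on $[0,\delta]$. For $R<\delta/n$ and $1\le t\le2$, the lemma gives $v_n\ge(cn)^d$ for some $c>0$. Also $h'((cn)^d)>0$ for large $n$. On the rest of the core $h'(v_n)\ge h'(c_0)$, so that part contributes at least $-C/n$ to (7). Thus, for some $c'>0$,
$$
\mathcal R_n(\psi)\ge c'\,\frac{h'((cn)^d)}n-o(1),
$$
and (1) forces $h'((cn)^d)=o(n)$. For large real $u$, take $n=\lceil u/c\rceil$. Then
$$
0\le h'(u^d)\le h'((cn)^d)=o(u),
$$
which is (2). ∎

## 5. Proof of (b)

Fix $t>0$. Both $y$ and $y^n$ equal $\lambda x$ outside the ball $\{R\le\sigma t+1/n\}$, which lies in $B$ for large $n$. Integrate the identity $R^{d-1}v=\frac1d\,\partial_R(w^d)$ and its analogue for $w^n$. Since $w(0+)=at$ and $w^n(0)=0$, we get
$$
\int_Bv=\lambda^d|B|-V,\qquad \int_Bv_n=\lambda^d|B|. \tag{8}
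$$
Consequently, for every real $\ell$,
$$
\int_Bh(v_n)-\int_Bh(v)=\ell V+\int_B\bigl(h(v_n)-\ell v_n\bigr)-\int_B\bigl(h(v)-\ell v\bigr). \tag{9}
$$
If $\ell<L$, the function $h(\xi)-\ell\xi$ is bounded below on $[c_0,\infty)$. By (6) and Fatou's lemma, the lower limit of (9) is then at least $\ell V$. If $\ell>L$, this function is bounded above on $[c_0,\infty)$, and likewise the upper limit of (9) is at most $\ell V$. Letting $\ell\to L$ gives
$$
\int_Bh(v_n)\to\int_Bh(v)+LV .
$$
When $L=\infty$, only the lower bound is needed.

The remaining energy density $\frac12|y^n_t|^2+\frac12|F_n|^2$ is $\lesssim(1+t/R)^2$. This bound is integrable on $B$ because $d\ge3$. Dominated convergence now gives $E=E_{\rm cl}+LV$. ∎

## 6. Proof of (c)

**The inequality.** By convexity of $\frac12|F|^2$ and of $h$,
$$
W(F)-W(\lambda I)\ge\lambda\operatorname{tr}(F-\lambda I)+h'(\lambda^d)(v-\lambda^d).
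$$
The trace term has integral zero over $B$, because
$$
R^{d-1}\operatorname{tr}(F-\lambda I)=\partial_R\bigl(R^{d-1}(w-\lambda R)\bigr).
$$
The kinetic energy is nonnegative, so (8) gives $E_{\rm cl}-E_0\ge-h'(\lambda^d)V$. By (b),
$$
E-E_0\ge\bigl(L-h'(\lambda^d)\bigr)V .
$$
The right side is positive, since $h'$ increases strictly to $L$.

**The formula.** It remains to show that $E_{\rm cl}-E_0=\kappa t^d\sigma^dJ$. This is the energy identity of [PS, §7], which [GT] quotes. We include its proof.

Regard $q=w_t=r-sr'$ and $e=\frac12q^2+W(F)$ as functions of $s$. For $0<s<\sigma$ the solution is classical, so $\partial_te=R^{1-d}\partial_R(R^{d-1}Pq)$. In the variable $s$, this reads
$$
\bigl(s^de+s^{d-1}Pq\bigr)'=d\,s^{d-1}e .
$$
As $s\to0$, the velocity $q$ stays bounded, $s^de=O(s^{d-2})\to0$, and $s^{d-1}P\to a^{d-1}h'(v(0))=0$. Integrating over $(0,\sigma)$ therefore gives
$$
E_{\rm cl}-E_0=\kappa t^d\int_0^\sigma d\,s^{d-1}(e-W_+)\,\mathrm ds
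=\kappa t^d\sigma^d\Bigl(\tfrac12q_-^2+W_--W_++\frac{P_-q_-}\sigma\Bigr).
$$
Here $q_-=\sigma(\lambda-r'_-)$, and the Rankine–Hugoniot condition gives $q_-^2=(P_+-P_-)(\lambda-r'_-)$. So the last bracket equals $J$.

Thus $E-E_0$ is a positive constant times $t^d$, and $E'(t)>0$. ∎
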